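\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}

\title[The DPS conjecture via the Schwarz lemma]{The Demailly--Peternell--Schneider conjecture via the Schwarz lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,\Delta)$ be a log canonical compact K\"ahler pair with $-(K_X+\Delta)$ nef. Fu and Wang proved that every normal $\Q$-Gorenstein K\"ahler image $Y$ of $X$ has pseudo-effective anticanonical bundle. We give a short proof by classical methods. We solve a smooth Monge--Amp\`ere equation on a log resolution of $X$ and read off a positively curved metric on $-K_Y$ from the second term in the Schwarz lemma.
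\end{abstract}

\maketitle

\section{Introduction}

Nefness of the anticanonical bundle is a weak form of nonnegative Ricci curvature \cite{DPS93}, and one expects some of this positivity to pass to holomorphic images. Demailly--Peternell--Schneider \cite[Problem 4.13]{DPS01} asked whether an image $Y$ of a variety with nef anticanonical bundle has pseudo-effective $-K_Y$.

Chen--Zhang \cite{CZ} answered the question for projective log canonical pairs by means of weak positivity. In the K\"ahler category, Fu--Han--Zou \cite{FHZ} treated smooth $X$ and $Y$ through the variation of K\"ahler--Einstein metrics \cite{Sch,Pau,Gue20}, and Fu--Guo--Song--Wang \cite{FGSW} treated projective morphisms through Bergman kernels. Fu--Wang \cite{FW} then settled the general case. They factor the map through its relative MRC quotient, invoke the projectivity criterion of Claudon--H\"oring \cite{CH} and the results of \cite{FGSW}, and apply the positivity of relative Bergman metrics to each of the two factors.

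This note gives a direct proof of their theorem.

\begin{theorem}[Fu--Wang]\label{thm:main}
Consider a surjective holomorphic map $f:X\to Y$ and an effective $\R$-divisor $\Delta$ on $X$. Assume that
\begin{itemize}
\item the compact spaces $X$ and $Y$ are normal and K\"ahler,
\item $K_Y$ is $\Q$-Cartier,
\item $K_X+\Delta$ is $\R$-Cartier and the pair $(X,\Delta)$ is log canonical,
\item $-(K_X+\Delta)$ is nef.
\end{itemize}
Then $-K_Y$ is pseudo-effective.
\end{theorem}

Apart from textbook facts, the proof uses only resolution of singularities and the Aubin--Yau theorem for smooth data. It involves no rational curves, no $L^2$ extension and no positivity theorem for direct images or relative canonical bundles. The map $f$ is not factored, $Y$ is not resolved, and disconnected fibres need no separate argument.

\subsection{Outline of the proof}
Suppose first that $X$ and $Y$ are smooth and $\Delta=0$. Fix K\"ahler forms $\omega_X$ on $X$ and $\sigma$ on $Y$, a small $\epsilon>0$ and a large constant $K$. For each $t\geq1$, the Aubin--Yau theorem gives a K\"ahler metric
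\[
 \omega_t\in[\epsilon\omega_X+(t+K)f^*\sigma],\qquad
 \Ric(\omega_t)\geq-\omega_t+(t+K)f^*\sigma .
\]
The Schwarz lemma yields $\omega_t\geq tf^*\sigma$. We find the next term of this estimate: up to an error that tends to zero in $L^1$ as $t\to\infty$,
\begin{equation}\label{eq:intro}
 \omega_t\geq f^*\bigl(t\sigma+K\sigma-\Ric(\sigma)\bigr).
\end{equation}
To see this, we use the form in parentheses as the target metric in the Bochner formula for the operator norm of $df$. The curvature terms of order $1/t$ cancel wherever the singular values of $df$ coincide, and the mean gap between the singular values is controlled by an intersection number of size $O(1/t)$. Now subtract $(t+K)f^*\sigma$ from \eqref{eq:intro} and let $t\to\infty$, then $\epsilon\to0$. The result is a function $v$ with $f^*\Ric(\sigma)+dd^cv\geq0$, and this function descends to $Y$.

In general we work on a log resolution of $X$, where the Ricci bound holds up to an error that is small in the mean. This suffices because we integrate the Bochner formula. The singularities of $Y$ are handled by cutting off $K\sigma-\Ric(\sigma)$.

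Several ingredients come from earlier work. Metrics with almost nonnegative Ricci curvature go back to \cite{DPS93}, and Cao \cite{Cao} used them to bound the slopes of quotients of the tangent bundle. Smoothing the discrepancy divisor, and estimating the error by intersection numbers, follows Guenancia \cite{Gue16}; see also Campana--P\u{a}un \cite{CP}. Approximations of this kind are combined with the Chern--Lu inequality \cite{Lu,YauS} in \cite{CCHSTT}, and a similar control of divisorial errors occurs in \cite{LPWZ}. The Bochner formula for the largest singular value, obtained with a barrier, is found in Ni \cite{Ni}. The method of Cao and Guenancia bounds intersection numbers, and to pass from such bounds to pseudo-effectivity one would need the cone duality recently proved by Tosatti \cite{Tos}. Estimate \eqref{eq:intro}, which is new as far as we know, produces the current directly.

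Section~\ref{sec:prelim} contains the conventions and two elementary lemmas. Section~\ref{sec:schwarz} constructs the metrics and proves the Schwarz estimate. The limits are taken in Section~\ref{sec:proof}.

\section{Preliminary lemmas}\label{sec:prelim}

\subsection{Forms, currents and curvature}

Complex spaces are irreducible. We write $dd^c=i\partial\bar\partial$ and normalize Chern classes so that curvature forms represent them. A K\"ahler form on a normal space is locally the restriction of a K\"ahler form under an embedding into an open subset of a Euclidean space. A class on a compact K\"ahler space $(X,\omega_X)$ is \emph{nef} if for every $\epsilon>0$ it has a smooth representative $\geq-\epsilon\omega_X$. A $\Q$-line bundle is \emph{pseudo-effective} if it has a singular metric with plurisubharmonic (psh) local weights.

We identify a real $(1,1)$-form $h$ with a Hermitian form and write $h(\zeta)$ for its value on $(\zeta,\bar\zeta)$. For a Hermitian metric $h$, let $R_h(v,\zeta)=\sum R_{i\bar jk\bar l}v^i\bar v^j\zeta^k\bar\zeta^l$ be the curvature of its Chern connection $\nabla$. Thus $R_{th}=tR_h$, and if $h$ is K\"ahler, then $\sum_aR_h(v_a,\zeta)=\Ric(h)(\zeta)$ for any orthonormal basis $(v_a)$. If a holomorphic $1$-form $\xi$ equals $\langle\cdot,\zeta\rangle_h\neq0$ at a point, then at that point
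\begin{equation}\label{eq:bochner}
 (dd^c\log|\xi|_h^2)(v)\geq R_h(v,\zeta)/h(\zeta),
\end{equation}
with equality if $\nabla\xi$ vanishes there.

We use two standard facts on a compact K\"ahler manifold $(M,\omega_0)$ of dimension $n$. The Aubin--Yau theorem \cite{Aub,Yau} says that for every smooth positive volume form $\mu$ there is a smooth function $u$ with $\omega_0+dd^cu>0$ and $(\omega_0+dd^cu)^n=e^u\mu$. The comparison principle \cite{BT,GZ} says that bounded $\omega_0$-psh functions $u,w$ satisfy
\[
 \int_{\{u<w\}}(\omega_0+dd^cw)^n\leq\int_{\{u<w\}}(\omega_0+dd^cu)^n .
\]

\subsection{Descent and smoothing}

The first lemma reduces the theorem to finding one function upstairs.

\begin{lemma}\label{lem:descent}
Let $p:M\to Y$ be a surjective holomorphic map from a compact manifold to a normal $\Q$-Gorenstein space with a K\"ahler form $\sigma$. If a quasi-psh function $v$ on $M$ satisfies $p^*\Ric(\sigma)+dd^cv\geq0$ on $p^{-1}(Y_\reg)$, then $-K_Y$ is pseudo-effective.
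\end{lemma}

\begin{proof}
Let $Y^\circ\subset Y_\reg$ be a dense Zariski open set over which $p$ is a submersion, and put $\bar v(y)=\max_{p^{-1}(y)}v$ for $y\in Y^\circ$. On each connected component of such a fibre, $v$ is psh or $-\infty$, hence constant. So $\bar v$ is locally the maximum of the pull-backs of $v$ by finitely many holomorphic sections of $p$, and $\Ric(\sigma)+dd^c\bar v\geq0$ on $Y^\circ$. Since $\bar v$ is bounded above, it extends to $Y_\reg$ with the same property. Thus $e^{-\bar v}\sigma^{\dim Y}$ is a metric on $-K_{Y_\reg}$ with psh weights. On a normal space, psh functions extend across analytic sets of codimension at least two \cite{GR}. Hence the weights of this metric, taken in local frames of a Cartier multiple of $-K_Y$, extend to psh functions on $Y$.
\end{proof}

Next let $s\not\equiv0$ be a holomorphic section of a Hermitian line bundle with curvature $\Theta$, and let $\kappa>0$. Since $x\mapsto\log(e^x+\kappa)$ is convex and $dd^c\log|s|^2=-\Theta$ where $s\neq0$, we have
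\begin{equation}\label{eq:smoothing}
 \Theta+dd^c\log(|s|^2+\kappa)\geq\frac{\kappa}{|s|^2+\kappa}\,\Theta .
\end{equation}
The second lemma shows that the right-hand side is negligible for the metrics we shall use.

\begin{lemma}\label{lem:mass}
Let $(M,\omega_0)$ be a compact K\"ahler manifold of dimension $n$, and assume $|s|^2\leq1/2$. For $0<\kappa<1/2$, let $\omega_\kappa=\omega_0+dd^cu_\kappa$ be K\"ahler metrics with $\omega_\kappa^n=e^{u_\kappa}F_\kappa\omega_0^n$. If $F_\kappa$ and $\log F_\kappa$ are bounded in $L^1$, then
\[
 \lim_{\kappa\to0}\int_M\frac{\kappa}{|s|^2+\kappa}\,\omega_0\wedge\omega_\kappa^{n-1}=0 .
\]
\end{lemma}

\begin{proof}
We drop the index $\kappa$; constants do not depend on it. Put
\[
 \ell=\log(|s|^2+\kappa)\in[\log\kappa,0],\qquad
 S=\sum_{j=0}^{n-2}\omega^j\wedge\omega_0^{n-1-j}.
\]
We have $u(1-Fe^u)\leq F+|\log F|$. Indeed, the left side is at most $F$ if $u\leq0$, and if $u>0$ it is positive only when $u<-\log F$. Together with $dd^c\ell\geq-C\omega_0$, this gives
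\begin{align*}
 \int i\partial u\wedge\bar\partial u\wedge S&\leq\int u\,(\omega_0^n-\omega^n)\leq C,\\
 \int i\partial\ell\wedge\bar\partial\ell\wedge S&=-\int(\ell-\log\kappa)\,dd^c\ell\wedge S\leq C|\log\kappa| .
\end{align*}
Since $\omega_0\wedge\omega^{n-1}=\omega_0^n+dd^cu\wedge S$, the Cauchy--Schwarz inequality yields
\[
 \int|\ell|\,\omega_0\wedge\omega^{n-1}
 =\int|\ell|\,\omega_0^n+\int i\partial\ell\wedge\bar\partial u\wedge S
 \leq C|\log\kappa|^{1/2}.
\]
To conclude, note that $\kappa e^{-\ell}\leq\kappa+|\ell|/|\log\kappa|$, by convexity on $[\log\kappa,0]$.
\end{proof}

\section{The Schwarz estimate}\label{sec:schwarz}

Assume the hypotheses of Theorem~\ref{thm:main}. Let $n=\dim X$ and $m=\dim Y\geq1$, and fix K\"ahler forms $\omega_X$ on $X$ and $\sigma$ on $Y$. Bisectional curvature decreases on passing to submanifolds, and $Y$ is compact. So there is $K>0$ such that
\begin{equation}\label{eq:K}
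 R_\sigma(v,\zeta)\leq\frac Km\,\sigma(v)\sigma(\zeta)\quad\text{on }Y_\reg .
\end{equation}
In particular $K\sigma-\Ric(\sigma)\geq0$ on $Y_\reg$.

Choose a log resolution $\pi:M\to X$ of $(X,\Delta)$ that is a composition of blow-ups \cite{Hir,BM}, and put $p=f\circ\pi$. Forms on $Y$ and their pull-backs to $M$ are denoted by the same letters. Write
\[
 K_M+\sum b_iD_i=\pi^*(K_X+\Delta),
\]
where $D=\sum D_i$ has simple normal crossings and contains the exceptional locus. Log canonicity gives $b_i\leq1$. As $\Delta\geq0$, the divisor $D_i$ is $\pi$-exceptional whenever $b_i<0$. Let $s_i$ be the canonical section of $\mathcal O(D_i)$, and fix a Hermitian metric with $|s_i|^2\leq1/2$ and curvature $\Theta_i$.

Fix $\epsilon>0$ and put $\alpha=\epsilon\pi^*\omega_X$. There is an effective exceptional divisor whose negative is $\pi$-ample, and the K\"ahler cone is open. Hence $[\alpha]-\sum c_i[D_i]$ contains a K\"ahler form $\omega_M$ for suitable $c_i>0$. In other words,
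\begin{equation}\label{eq:psi}
 \omega_M=\alpha+dd^c\psi\ \text{ on }M\setminus D,\qquad
 \psi-\sum c_i\log|s_i|^2\in C^\infty(M).
\end{equation}
We write $\vol$ for the measure $\omega_M^n$. Since $-(K_X+\Delta)$ is nef, there is a smooth positive volume form $dV$ on $M$ with
\begin{equation}\label{eq:nef}
 \Ric(dV)\geq-\alpha+\sum b_i\Theta_i .
\end{equation}
Below, constants $C$ may depend on these choices, but never on the parameters $t$ and $\eta$.

We begin with the construction of the metrics.

\begin{proposition}\label{prop:metrics}
There is a nondecreasing function $\Phi$, with $\Phi(a)\to0$ as $a\to0$, that has the following property. For all $t\geq1$ and $0<\eta<1$ there exist $0<\delta\leq\eta$, a K\"ahler metric
\[
 \omega\in[\alpha+(t+K)\sigma+\delta\omega_M]
\]
and a smooth $(1,1)$-form $N\geq0$ on $M$ such that, with $\nu=t^{-m}\omega^n$,
\begin{enumerate}
\item $\Ric(\omega)\geq-\omega+(t+K)\sigma-N$,
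\item $\int_M\tr_\omega N\,d\nu\leq\eta$,
\item $\vol(Z)\leq\Phi(\nu(Z))$ for every Borel set $Z\subset M$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $0<\delta\leq\eta$ and $0<\kappa<1/2$, set
\[
 \omega_0=\alpha+(t+K)\sigma+\delta\omega_M,\qquad
 \mu=\prod(|s_i|^2+\kappa)^{-(1-\delta)b_i}\,dV .
\]
By the Aubin--Yau theorem there is a K\"ahler metric $\omega=\omega_0+dd^cu$ with $\omega^n=t^me^u\mu$, that is, $\nu=e^u\mu$.

\smallskip
\textbf{Proof of (1).}
Put $\Theta_{i,\kappa}=\Theta_i+dd^c\log(|s_i|^2+\kappa)$ and $g=\sum\kappa/(|s_i|^2+\kappa)$. By \eqref{eq:nef},
\[
 \Ric(\mu)\geq-\alpha+\delta\sum b_i\Theta_i+(1-\delta)\sum b_i\Theta_{i,\kappa},
\]
and by \eqref{eq:smoothing}, $\Theta_{i,\kappa}\geq-Cg\,\omega_M$. So for a large constant $A$, independent of $t,\delta,\kappa$, the form
\[
 N=(1-\delta)\sum_{b_i<0}|b_i|\,\Theta_{i,\kappa}+A\delta\,\omega_M+Ag\,\omega_M
\]
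is semipositive and $\Ric(\mu)\geq-\alpha-N$. As $\Ric(\omega)=\Ric(\mu)-\omega+\omega_0$, this proves (1).

\smallskip
\textbf{Proof of (2).}
Fix $t$. We must make $\int N\wedge\omega^{n-1}$ small. The first two terms of $N$ are closed and contribute
\[
 (1-\delta)\sum_{b_i<0}|b_i|\int_{D_i}\omega_0^{n-1}+A\delta\int_M\omega_M\wedge\omega_0^{n-1}.
\]
This does not depend on $\kappa$. It tends to $0$ with $\delta$, because $\alpha+(t+K)\sigma$ is pulled back from $X$ and these $D_i$ are $\pi$-exceptional. Fix a small $\delta$. Since $(1-\delta)b_i<1$, the function $t^m\mu/\omega_0^n$ and its logarithm are bounded in $L^1$ uniformly in $\kappa$. By Lemma~\ref{lem:mass}, the contribution of the last term tends to $0$ with $\kappa$. Fixing a small $\kappa$ gives (2).

\smallskip
\textbf{Proof of (3).}
We have $\prod|s_i|^{2|b_i|}dV\leq\mu\leq\prod|s_i|^{-2}dV$. In particular $\int e^\psi\mu\leq C$, since all $c_i>0$. The measure
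\[
 \mathfrak m=\min\Bigl(\omega_M^{n-m}\wedge\sigma^m,\ e^\psi\prod|s_i|^{2|b_i|}dV\Bigr)
\]
is independent of $t,\delta,\kappa$, and its density is positive almost everywhere. For $a>0$ let $U=\{e^u<ae^\psi\}\Subset M\setminus D$. By \eqref{eq:psi}, $\omega_0+dd^c\psi\geq\omega_M+t\sigma$ outside $D$. The comparison principle, applied to $u$ and $\max(u,\psi+\log a)$, gives
\[
 \mathfrak m(U)\leq t^{-m}\int_U(\omega_0+dd^c\psi)^n\leq\nu(U)\leq a\int e^\psi\mu\leq Ca .
\]
Outside $U$ we have $\mathfrak m\leq e^\psi\mu\leq\nu/a$. Hence $\mathfrak m(Z)\leq Ca+\nu(Z)/a$ for all $a>0$, and so $\mathfrak m(Z)\leq C\nu(Z)^{1/2}$. As $\vol$ is finite and absolutely continuous with respect to $\mathfrak m$, (3) follows.
\end{proof}

Now fix a smooth function $\chi:Y_\reg\to[0,1]$ with compact support, and set
\[
 \gamma=\chi\cdot\bigl(K\sigma-\Ric(\sigma)\bigr)\geq0 .
\]
This form pulls back to a smooth form on $M$. Constants may also depend on $\chi$ from now on. For a metric $\omega$ given by Proposition~\ref{prop:metrics}, let $q=q_\chi$ be the smallest function on $M$ such that
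\[
 q\geq1,\qquad t\sigma+\gamma\leq q\,\omega .
\]
Locally $q$ is the supremum of a family of smooth functions bounded in $C^2$, so $q$ and $\log q$ are semiconvex. By Alexandrov's theorem \cite[Chapter 6]{EG}, $\log q$ is twice differentiable almost everywhere, and its distributional Hessian is the sum of its pointwise Hessian and a semipositive singular measure. Let $\Delta_\omega=\tr_\omega dd^c$ denote the pointwise Laplacian. Since $\omega$ is closed, Stokes' theorem gives
\begin{equation}\label{eq:stokes}
 \int_M\Delta_\omega\log q\,d\nu\leq0 .
\end{equation}

The next lemma is the main computation.

\begin{lemma}\label{lem:schwarz}
There is a constant $C_\chi\geq0$, equal to $0$ if $\chi=0$, such that almost everywhere on $M$
\[
 \Delta_\omega\log q\geq q-1-\frac{C_\chi}{t}\bigl(mq-\tr_\omega(t\sigma)\bigr)-\frac{C_\chi}{t^2}\,q-\tr_\omega N .
\]
\end{lemma}

\begin{proof}
Let $x$ be a point where $\log q$ is twice differentiable and $y=p(x)$ lies in $Y_\reg$. We have $\tr_\omega(t\sigma)\leq mq$, because $\sigma$ has rank at most $m$. If $q(x)=1$, then $x$ is a minimum point of $q$, so the left side is $\geq0$ while the right side is $\leq0$.

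Suppose that $q(x)>1$, and consider the Hermitian metric $h=t\sigma+\gamma$ on $Y_\reg$. Near $x$, the function $q$ is the squared operator norm of $dp$ with respect to $\omega$ and $h$, and hence also that of its transpose $p^*$. Choose a unit vector $e\in T_xM$ such that $\zeta=dp(e)$ satisfies $h(\zeta)=q(x)$. Choose a holomorphic $1$-form $\xi$ near $y$ such that $\xi=\langle\cdot,\zeta\rangle_h$ and $\nabla\xi=0$ at $y$, where $\nabla$ is the Chern connection of $h$. Since $e$ is an eigenvector of $p^*h$, we have $p^*\xi=q(x)\langle\cdot,e\rangle_\omega$ at $x$. Therefore
\[
 \log q\geq\log|p^*\xi|_\omega^2-p^*\log|\xi|_h^2
\]
near $x$, with equality at $x$.

From now on everything is evaluated at $x$ or $y$. Take an $\omega$-orthonormal basis $(e_i)$ of $T_xM$ and a $\sigma$-orthonormal basis $(v_a)$ of $T_yY$ with
\[
 dp(e_a)=(q\lambda_a/t)^{1/2}v_a\quad(a\leq m),\qquad dp(e_i)=0\quad(i>m).
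\]
Then $0\leq\lambda_a\leq1$ and $q\sum\lambda_a=\tr_\omega(t\sigma)$. Applying \eqref{eq:bochner} to $p^*\xi$, and its equality case to $\xi$, we get
\begin{equation}\label{eq:CL}
 \Delta_\omega\log q\geq\Ric(\omega)(e)-\sum_a\lambda_aR_{h/t}(v_a,\zeta).
\end{equation}

To estimate the two terms, put $r_a=\frac Km\sigma(\zeta)-R_\sigma(v_a,\zeta)$. By \eqref{eq:K} and the definition of $\gamma$,
\[
 r_a\geq0,\qquad \sum_a\chi r_a=\gamma(\zeta)\leq C\sigma(\zeta).
\]
Since $t\sigma(\zeta)+\gamma(\zeta)=q$, Proposition~\ref{prop:metrics}(1) gives
\[
 \Ric(\omega)(e)\geq q-1+K\sigma(\zeta)-\sum_a\chi r_a-\tr_\omega N .
\]
The metric $h/t=\sigma+\gamma/t$ depends smoothly on $1/t\in[0,1]$, and equals $\sigma$ outside a compact subset of $Y_\reg$. Hence $R_{h/t}(v_a,\zeta)\leq R_\sigma(v_a,\zeta)+C\sigma(\zeta)/t$. As $\lambda_a$ and $\chi$ lie in $[0,1]$, it follows that
\[
 \sum_a\lambda_aR_{h/t}(v_a,\zeta)\leq K\sigma(\zeta)-\sum_a\lambda_a\chi r_a+\frac Ct\,\sigma(\zeta).
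\]
Inserting both bounds in \eqref{eq:CL}, we obtain
\[
 \Delta_\omega\log q\geq q-1-C\sigma(\zeta)\sum_a(1-\lambda_a)-\frac Ct\,\sigma(\zeta)-\tr_\omega N .
\]
The lemma follows, because $\sigma(\zeta)\leq q/t$. If $\chi=0$, every constant $C$ in this proof can be taken to be $0$.
\end{proof}

Integration now gives the Schwarz estimate in the form we need.

\begin{proposition}\label{prop:schwarz}
For all sufficiently large $t$ and all $0<\eta<1$,
\[
 \int_M(q_0-1)\,d\nu\leq\eta,\qquad
 \int_M(q_\chi-1)\,d\nu\leq\frac C{t^2}+2\eta .
\]
\end{proposition}

\begin{proof}
Let $\theta=\alpha+K\sigma+\delta\omega_M$ and $a_k=\binom nk\int_M\theta^{n-k}\wedge\sigma^k$. Then $0\leq a_k\leq C$, and $a_k=0$ for $k>m$. Since $[\omega]=[\theta+t\sigma]$,
\[
 \nu(M)=\sum_{k\leq m}a_kt^{k-m}\leq C,\qquad
 \int_M\tr_\omega(t\sigma)\,d\nu=\sum_{k\leq m}ka_kt^{k-m}.
\]
The terms with $k=m$ cancel in $\int(m-\tr_\omega(t\sigma))\,d\nu$, which is therefore at most $C/t$. Put $I=\int(q_\chi-1)\,d\nu$ and integrate Lemma~\ref{lem:schwarz}. By \eqref{eq:stokes} and Proposition~\ref{prop:metrics}(2),
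\[
 I\leq\frac{C_\chi}t\Bigl(mI+\frac Ct\Bigr)+\frac{C_\chi}{t^2}(I+C)+\eta .
\]
For $\chi=0$ this is the first estimate. For large $t$ the coefficient of $I$ on the right is at most $1/2$, which gives the second.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\dim Y\geq1$, and we keep the notation of Section~\ref{sec:schwarz}. We first fix $\epsilon$ and $\chi$ and construct a closed current
\begin{equation}\label{eq:T}
 T_{\epsilon,\chi}\in[\epsilon\pi^*\omega_X+K\sigma],\qquad T_{\epsilon,\chi}\geq\gamma\geq0 .
\end{equation}

For each large integer $t$, choose $0<\eta\leq t^{-2}$ so small that $\Phi(t^{3/2}\eta)\leq t^{-2}$, and let $\omega_t$ be the corresponding metric of Proposition~\ref{prop:metrics}. Consider the sets
\[
 Z_t=\{q_\chi>1+t^{-3/2}\},\qquad Z_t'=\{q_0>1+t^{-3/2}\}.
\]
Proposition~\ref{prop:schwarz} gives $\nu(Z_t)\leq Ct^{-1/2}$ and $\nu(Z_t')\leq t^{3/2}\eta$. Hence, by Proposition~\ref{prop:metrics}(3),
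\begin{equation}\label{eq:small}
 \vol(Z_t)\to0,\qquad\vol(Z_t')\leq t^{-2}.
\end{equation}
Put $\rho_t=\omega_t-t\sigma$. The definitions of $q_\chi$ and $q_0$, and the positivity of $\omega_t$, give
\begin{alignat*}{2}
 \rho_t&\geq\gamma-t^{-3/2}(t\sigma+\gamma)&\qquad&\text{outside }Z_t,\\
 \rho_t&\geq-t^{-1/2}\sigma&&\text{outside }Z_t',\\
 \rho_t&\geq-t\sigma&&\text{everywhere.}
\end{alignat*}
Thus
\[
 \rho_t-\gamma+w_t\,\omega_M\geq0,\qquad
 w_t=C\bigl(t^{-1/2}+\mathbf 1_{Z_t}+t\,\mathbf 1_{Z_t'}\bigr),
\]
and $w_t\to0$ in $L^1(\vol)$ by \eqref{eq:small}. The forms $\rho_t$ are closed and their classes tend to $[\alpha+K\sigma]$. So the positive currents $\rho_t-\gamma+w_t\omega_M$ have bounded mass, and a subsequence of $\rho_t$ converges weakly. Its limit satisfies \eqref{eq:T}.

Finally, take $\epsilon_j\to0$ and cut-off functions $\chi_j$ such that, on each compact subset of $Y_\reg$, we have $\chi_j=1$ for large $j$. Neither $M$ nor $K$ depends on $j$. The closed positive currents $T_{\epsilon_j,\chi_j}$ have bounded classes, so a subsequence converges to a closed positive current $T\in[K\sigma]$ with
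\[
 T\geq K\sigma-p^*\Ric(\sigma)\quad\text{on }p^{-1}(Y_\reg).
\]
By the $dd^c$-lemma, $T=K\sigma+dd^cv$ for a quasi-psh function $v$ on $M$. Then $p^*\Ric(\sigma)+dd^cv\geq0$ on $p^{-1}(Y_\reg)$, and $-K_Y$ is pseudo-effective by Lemma~\ref{lem:descent}.
\end{proof}

\end{document}
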